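\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\BX}{\mathbb{B}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\YB}{\mathcal{Y}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\bb}{\bm{b}}
\newcommand{\ee}{\bm{e}}
\newcommand{\kk}{\bm{k}}
\newcommand{\kl}{\widetilde{\bm{k}}}
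\newcommand{\leb}{\bm{L}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Almost greedy bases in direct sums]{Existence of almost greedy bases in direct sums, including $\ell_p\oplus\ell_1$ and the endpoint Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a Banach space $\YY$ has an almost greedy basis and is not isomorphic to $c_0$, then $\XX\oplus\YY$ has an almost greedy basis for every quasi-Banach space $\XX$ with a Schauder basis. No symmetry, regularity or reflexivity is required, and $c_0$ is a true exception. The new basis has the same fundamental function as the given one and, up to a term that grows as slowly as desired, the same Lebesgue parameters. In particular, $\ell_p\oplus\ell_1$, $\ell_1(\ell_p)$, $\ell_p(\ell_1)$ and $(\bigoplus_{n=1}^\infty\ell_p^n)_{\ell_1}$ have almost greedy bases for $0<p<1$. This answers a question of Albiac, Ansorena, Bello and Wojtaszczyk. We also prove that the largest possible growth of the Lebesgue parameters of an almost greedy basis of $\ell_p\oplus\ell_1$ or $\ell_p(\ell_1)$ is exactly $\log m$.
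\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}\noindent
A basis is greedy if retaining the $m$ largest coefficients of a vector produces, up to a constant factor, its best $m$-term approximation. It is almost greedy if the same procedure competes with the best projection on $m$ coordinates. These notions are due to Konyagin and Temlyakov \cite{KT} and to Dilworth, Kalton, Kutzarova and Temlyakov \cite{DKKT}, respectively. Many classical spaces have no greedy basis, and for them the natural question is whether an almost greedy one exists.

The standard tool for answering it is the method of Dilworth, Kalton and Kutzarova \cite{DKK}. It produces an almost greedy basis in any Banach space that has a Schauder basis and a complemented subspace of finite cotype with a symmetric basis. The method was developed further in \cite{AADK}, and Albiac, Ansorena, Bello and Wojtaszczyk carried it over to direct sums with a nonlocally convex summand. The existence part of their main theorem reads as follows.

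\begin{theorem}[{\cite[Theorem 4.1]{Besov}}]\label{thm:old}
If $\XX$ is a quasi-Banach space with a Schauder basis and $\Sym$ is a superreflexive space with a subsymmetric basis, then $\XX\oplus\Sym$ has an almost greedy Schauder basis whose fundamental function is equivalent to that of $\Sym$.
\end{theorem}

More recently, Albiac, Ansorena and Berasategui \cite{Lorentz} extended the method to certain nonlocally convex Lorentz spaces $\Sym$, among them $\ell_{p,q}$ for $0<q<1<p<\infty$. All these versions rest on averaging projections, hence on symmetry. Outside the symmetric setting there are constructions for particular spaces, such as Tsirelson's space \cite{Tsirelson}.

Our main result, Theorem~\ref{thm:main}, removes both superreflexivity and symmetry: \emph{in Theorem~\ref{thm:old}, $\Sym$ may be any Banach space with an almost greedy Schauder basis, with the single exception of $c_0$.} The analogous statement for bases that are not Schauder bases also holds, and local convexity can be dropped if the fundamental function has the upper regularity property. As far as we know, the result is new even when $\XX$ is a Banach space.

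Our motivation comes from the spaces
\[
D_{p,q}=\ell_p\oplus\ell_q,\qquad Z_{p,q}=\ell_q(\ell_p),\qquad B_{p,q}=\Big(\bigoplus_{n=1}^\infty\ell_p^n\Big)_{\ell_q},
\]
where $0<p,q\le\infty$ and $\ell_\infty$ stands for $c_0$. The last two families are sequence models of Besov spaces. In \cite{Besov} the existence of almost greedy bases was decided for all these spaces except
\begin{equation}\label{eq:four}
D_{p,1},\quad Z_{p,1},\quad Z_{1,p},\quad B_{p,1},\qquad 0<p<1.
\end{equation}
Those cases were left open in \cite[\S5.1(f) and \S5.2(e)]{Besov}; see also \cite[Problem 13]{Survey}. We settle all four in the affirmative.

In Section~\ref{sec:pert} we describe a class of perturbations that preserve almost greediness. In Section~\ref{sec:flat} we use them to insert one vector of $\XX$ in each block of the given basis. This idea comes from \cite{DKK}. What changes is that block averages are replaced with complemented copies of $\ell_1^r$, $\ell_2^r$ or $\ell_\infty^r$ all of whose coordinates are small. Section~\ref{sec:main} contains the main theorem and its applications. In Section~\ref{sec:leb} we prescribe the Lebesgue parameters in the spaces \eqref{eq:four}, and we show that in $D_{p,1}$ and $Z_{1,p}$ they never exceed the order $\log m$. In contrast, the order $(\log m)^{1/p}$ is attained in $D_{p,q}$ and $Z_{q,p}$ for every $1<q<\infty$ \cite[Proposition 4.2]{Besov}.

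\subsection{Terminology}
Scalars are real or complex. By the Aoki--Rolewicz theorem, we may assume that any given quasi-Banach space is a $p$-Banach space for some $0<p\le1$. We write $f^*\otimes f$ for the operator $g\mapsto f^*(g)f$.

As in \cite{AABW}, a \emph{basis} of $\YY$ is a bounded sequence $\YB=(\yy_j)_{j=1}^\infty$ with dense span and with a bounded sequence $(\yy_j^*)_{j=1}^\infty$ of biorthogonal functionals. Schauder bases are taken semi-normalized. For $A\subseteq\NN$ finite put $P_A=\sum_{j\in A}\yy_j^*\otimes\yy_j$. We call $A$ a \emph{greedy set} of $f$ if $|\yy_j^*(f)|\ge|\yy_i^*(f)|$ for $j\in A$ and $i\notin A$. The basis is \emph{quasi-greedy} if $\norm{P_Af}\lesssim\norm{f}$ for all such $A$ and $f$. Its \emph{fundamental function} is
\[
\Lambda_m=\Lambda_m[\YB]=\sup\Big\{\Big\Vert\sum_{j\in A}\varepsilon_j\yy_j\Big\Vert\colon\abs{A}\le m,\ \abs{\varepsilon_j}=1\Big\}.
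\]
It is nondecreasing, and $\Lambda_{2m}\lesssim\Lambda_m$. If it is bounded, then $\YY\simeq c_0$.

We use the following known characterization (see \cite[Theorems 4.13 and 6.3 and \S9]{AABW}). A basis is almost greedy if and only if it is quasi-greedy and \emph{squeeze-symmetric}, that is,
\begin{align}
\Big\Vert\sum_{j\in A}a_j\yy_j\Big\Vert&\lesssim\Lambda_{\abs{A}}\max_{j\in A}\abs{a_j},\label{eq:U}\\
\Lambda_{\abs{A}}\min_{j\in A}\abs{\yy_j^*(f)}&\lesssim\norm{f}\label{eq:L}
\end{align}
for all finite sets $A$, scalars $a_j$ and vectors $f$. Any nondecreasing sequence that satisfies both estimates in place of $\Lambda$ is equivalent to the fundamental function. If $(a_n^*)$ is the nonincreasing rearrangement of $(\abs{a_j})_{j\in A}$, a dyadic splitting and \eqref{eq:U} give
\begin{equation}\label{eq:dyadic}
\Big\Vert\sum_{j\in A}a_j\yy_j\Big\Vert^p\lesssim\sum_{1\le2^k\le\abs{A}}\big(a_{2^k}^*\Lambda_{2^k}\big)^p.
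\end{equation}

The \emph{unconditionality parameters} are $\kk_m[\YB]=\sup_{\abs{A}\le m}\norm{P_A}$. We denote by $\kl_m[\YB]\le\kk_m[\YB]$ the largest norm of a coordinate projection restricted to $[\yy_j\colon j\le m]$. The \emph{Lebesgue parameter} $\leb_m[\YB]$ is the least $C$ such that $\norm{f-P_Af}\le C\norm{f-g}$ whenever $A$ is a greedy set of $f$ of cardinality $m$ and $g$ is a combination of $m$ basis vectors. For almost greedy bases, $\leb_m\approx\kk_m$ (see \cite[Theorem 1.5]{Lebesgue}). Following \cite{Besov}, a Schauder basis is \emph{asymptotically suppression unconditional} if $\norm{P_A}\lesssim1$ whenever $\abs{A}<\min A$.

Let $\Gamma$ be a positive nondecreasing sequence. It has the \emph{lower regularity property} (LRP) if $\Gamma_{bm}\ge2\Gamma_m$ for some $b\in\NN$ and all $m$. It has the \emph{upper regularity property} (URP) if $2\Gamma_{bm}\le b\Gamma_m$ for some $b\in\NN$ and all $m$. We need three elementary facts.
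\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} $\Gamma$ has the LRP if and only if there is $\beta>0$ such that $\Gamma_n/\Gamma_N\lesssim(n/N)^\beta$ for $n\le N$.
\item\label{R2} $\Gamma$ has the URP if and only if there is $0<\alpha<1$ such that $\Gamma_N/\Gamma_n\lesssim(N/n)^\alpha$ for $n\le N$.
\item\label{R3} If $\Gamma$ fails the LRP, then for every $r\in\NN$ there are arbitrarily large $N$ with $\Gamma_{rN}\le2\Gamma_N$.
\end{enumerate}
The first two follow by iteration. For the third, if $\Gamma_{rN}>2\Gamma_N$ for all $N\ge N_0$, then the LRP holds with $b=rN_0$.

\section{A perturbation method for almost greedy bases}\label{sec:pert}\noindent
In this section $\BX$ is a $p$-Banach space, and $\YY$ is a complemented subspace with an almost greedy basis $\YB$ whose fundamental function is $\Lambda$. We extend the functionals $\yy_j^*$, and hence the operators $P_A$, to $\BX$ by means of a fixed projection onto $\YY$.

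Let $\sigma=(\sigma_n)_{n=1}^\infty$ be a sequence of nonempty finite subsets of $\NN$ with $\max\sigma_n<\min\sigma_{n+1}$. If these sets cover $\NN$, we call $\sigma$ an \emph{ordered partition}. Throughout the paper we put
\[
N_n=\abs{\sigma_n},\qquad H_n=\sigma_1\cup\dots\cup\sigma_n,\qquad M_n=\abs{H_n},
\]
with $H_n=\emptyset$ for $n\le0$.

Let $\BB=(\bb_j)_{j=1}^\infty$ be a sequence with dense span in $\BX$ and with biorthogonal functionals $\bb_j^*\in\BX^*$. For $F\subseteq\NN$ finite set $S_F=\sum_{j\in F}\bb_j^*\otimes\bb_j$ and
\[
T_F=\Id+\sum_{j\in F}\yy_j^*\otimes(\bb_j-\yy_j),\qquad L_F=\Id+\sum_{j\in F}(\bb_j^*-\yy_j^*)\otimes\yy_j.
\]
Then $T_F\yy_j=\bb_j$ and $\yy_j^*L_F=\bb_j^*$ for $j\in F$, while $T_F\yy_j=\yy_j$ and $\yy_j^*L_F=\yy_j^*$ for $j\notin F$. Therefore, for every finite set $E$,
\begin{equation}\label{eq:TPL}
T_FP_EL_F=S_{E\cap F}+P_{E\setminus F}.
\end{equation}

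\begin{definition}\label{def:pert}
We say that $\BB$ is a \emph{$\sigma$-perturbation} of $\YB$ if the following conditions hold.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P1} $\bb_j=\yy_j$ and $\bb_j^*=\yy_j^*$ for $j\notin\bigcup_n\sigma_n$.
\item\label{P2} There is $C$ such that, for every $n\in\NN$, $\norm{T_F}+\norm{L_F}\le C$ for $F=\sigma_n$ and for all $F$ with $F\cap H_n=\emptyset$ and $\abs{F}\le M_n$.
\item\label{P3} $\sup_n\norm{S_{H_n}-P_{H_n}}<\infty$.
\item\label{P4} $\sum_{k=1}^n\Lambda_{M_k}^p\lesssim\Lambda_{M_n}^p$ for $n\in\NN$.
\end{enumerate}
\end{definition}

For the rest of the section $\BB$ is a $\sigma$-perturbation of $\YB$. Call a set \emph{admissible} if, for some $n$, it has the form $\sigma_n\cup E$ with $E\cap H_{n-1}=\emptyset$ and $\abs{E}\le2M_n$. The maps $F\mapsto T_F-\Id$ and $F\mapsto L_F-\Id$ are additive on disjoint sets. So \ref{P2} gives
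\begin{equation}\label{eq:adm}
\sup\{\norm{T_F}+\norm{L_F}\colon F\text{ admissible}\}<\infty.
\end{equation}
By \ref{P1} and \ref{P2}, the sequences $(\bb_j)$ and $(\bb_j^*)$ are bounded. Thus $\BB$ is a basis.

\subsection{Democracy}

\begin{lemma}\label{lem:dem}
The basis $\BB$ satisfies \eqref{eq:U} and \eqref{eq:L} with $\Lambda=\Lambda[\YB]$.
\end{lemma}

\begin{proof}
Let $\abs{A}=m$ and $\abs{a_j}\le1$. Choose $n$ with $M_{n-1}<m\le M_n$. Split $A$ into the sets $A\cap\sigma_k$, $k<n$, and $A\setminus H_{n-1}$. Each piece lies in an admissible set $F$, and $T_F\yy_j=\bb_j$ on that piece. By \eqref{eq:adm}, \eqref{eq:U} for $\YB$, and \ref{P4},
\[
\Big\Vert\sum_{j\in A}a_j\bb_j\Big\Vert^p\lesssim\sum_{k<n}\Lambda_{M_k}^p+\Lambda_m^p\lesssim\Lambda_m^p.
\]

For the second estimate, put $l=\lceil m/2\rceil$ and now choose $n$ with $M_{n-1}<l\le M_n$. Since $\abs{A\setminus H_{n-1}}\ge m-l+1\ge l$, there is $E\subseteq A\setminus H_{n-1}$ with $\abs{E}=l$. The set $F=\sigma_n\cup E$ is admissible. Hence, for $f\in\BX$,
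\[
\Lambda_m\min_{j\in A}\abs{\bb_j^*(f)}\lesssim\Lambda_l\min_{j\in E}\abs{\yy_j^*(L_Ff)}\lesssim\norm{L_Ff}\lesssim\norm{f}.\qedhere
\]
\end{proof}

\subsection{Quasi-greediness}
As in \cite[Proposition 2.9]{Besov}, we add an initial part of the basis to the greedy set and then remove the surplus by squeeze-symmetry.

\begin{lemma}\label{lem:qg}
The basis $\BB$ is quasi-greedy.
\end{lemma}

\begin{proof}
Let $\norm{f}=1$, and let $A$ be a greedy set of $f$ relative to $\BB$ with $\abs{A}=m\ge1$. Let $A'$ be a greedy set of $f$ relative to $(\yy_j^*)$ with $\abs{A'}=m$. By \eqref{eq:L} for both bases, there is a constant $C$ such that
\begin{equation}\label{eq:small}
\abs{\bb_j^*(f)}\le C/\Lambda_m\quad(j\notin A),\qquad\abs{\yy_j^*(f)}\le C/\Lambda_m\quad(j\notin A').
\end{equation}
Choose $n$ with $M_{n-1}<m\le M_n$ and put
\[
E=H_{n-1}\cup A\cup A',\qquad F=\sigma_n\cup(E\setminus H_{n-1}),\qquad g=L_Ff.
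\]
Then $\abs{E}\le3m$, the set $F$ is admissible, and $\norm{g}\lesssim1$.

Each coefficient $\yy_j^*(g)$ equals either $\bb_j^*(f)$ or $\yy_j^*(f)$. So, by \eqref{eq:small}, the greedy set $G=\{j\colon|\yy_j^*(g)|>C/\Lambda_m\}$ of $g$ is contained in $E$. Quasi-greediness of $\YB$ gives $\norm{P_Gg}\lesssim1$, and \eqref{eq:U} gives $\Vert P_{E\setminus G}\,g\Vert\lesssim\Lambda_{3m}/\Lambda_m\lesssim1$. Hence $\norm{P_Eg}\lesssim1$. By \eqref{eq:TPL},
\[
S_Af=T_FP_Eg+(S_{H_{n-1}}-P_{H_{n-1}})f-S_{E\setminus A}f.
\]
The first term is bounded by \eqref{eq:adm}, the second by \ref{P3}, and the third by \eqref{eq:small} and Lemma~\ref{lem:dem}.
\end{proof}

\begin{theorem}\label{thm:pert}
Every $\sigma$-perturbation $\BB$ of $\YB$ is an almost greedy basis of $\BX$ with $\Lambda[\BB]\approx\Lambda[\YB]$. Moreover:
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item If $\YB$ is a Schauder basis, so is $\BB$.
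\item If $(\omega_m)$ is positive and nondecreasing and $M_n^{1/p}\le\omega_{M_{n+1}}$ for all $n$, then $\kk_m[\BB]+\omega_m\approx\kk_m[\YB]+\omega_m$.
\item If $\sigma$ is an ordered partition and $\YB$ is asymptotically suppression unconditional, so is $\BB$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:dem} and~\ref{lem:qg}.

(i) Let $I=\{1,\dots,m\}$, and let $n$ be the least integer with $\sigma_n\not\subseteq I$. By \ref{P1} and \eqref{eq:TPL},
\[
S_I=T_{\sigma_n}P_IL_{\sigma_n}+S_{H_{n-1}}-P_{H_{n-1}}.
\]
These operators are uniformly bounded.

(ii) Let $F$ be admissible. The operators
\[
T'=\Id-(T_F-\Id)L_F,\qquad L'=\Id-T_F(L_F-\Id)
\]
are bounded uniformly in $F$. For $j\in F$ they satisfy $T'\bb_j=\yy_j$ and $\bb_j^*L'=\yy_j^*$. So, if $E\subseteq F$, then $S_E=T_FP_EL_F$ and $P_E=T'S_EL'$. Thus
\begin{equation}\label{eq:SP}
\norm{S_E}\approx\norm{P_E}\quad\text{for all subsets $E$ of admissible sets.}
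\end{equation}
Let $M_{n-1}<m\le M_n$ and $\abs{A}\le m$. Estimate \eqref{eq:SP} applies to $A\setminus H_{n-1}$ and to $A\cap(H_{n-1}\setminus H_{n-2})$. The remaining piece $E=A\cap H_{n-2}$ is empty if $n\le2$. Otherwise,
\[
\norm{S_E}+\norm{P_E}\lesssim M_{n-2}^{1/p}\le\omega_{M_{n-1}}\le\omega_m.
\]
Adding the three pieces gives both inequalities.

(iii) If $\abs{A}<\min A$ and $M_{n-1}<\abs{A}\le M_n$, then $A$ misses $H_{n-1}=\{1,\dots,M_{n-1}\}$. So \eqref{eq:SP} applies to $A$.
\end{proof}

\section{The Dilworth--Kalton--Kutzarova method without symmetry}\label{sec:flat}\noindent
Let $\YB$ be an almost greedy basis of a quasi-Banach space $\YY$. Throughout this section we assume that its fundamental function $\Lambda$ is unbounded.

\begin{definition}\label{def:flat}
Let $1\le s\le\infty$. A \emph{copy of $\ell_s^r$} supported on a finite set $G$ is a pair of operators $V\colon\ell_s^r\to\YY$ and $W\colon\YY\to\ell_s^r$ such that
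\[
WV=\Id,\qquad V=P_GV,\qquad W=WP_G.
\]
Its \emph{constant} is $\max\{\norm{V},\norm{W}\}$. It is \emph{$\epsilon$-flat} if $\Vert\yy_j^*V\Vert\le\epsilon$ and $\norm{W\yy_j}\le\epsilon$ for all $j$.

We say that $\YB$ has \emph{property $(F_s)$} if there is $C$ such that, for all $r,a\in\NN$ and $\epsilon>0$, some finite subset of $(a,\infty)$ supports an $\epsilon$-flat copy of $\ell_s^r$ with constant at most $C$.
\end{definition}

\subsection{The construction}
We remove a copy of $\ell_s^n$ from the $n$th block of $\YB$. In its place we put the $n$th basis vector of $\XX$ together with the copy of $\ell_s^{n-1}$ removed from the previous block. Only one copy is missing at each stage, so we never need a projection onto the span of all of them.

\begin{proposition}\label{prop:constr}
Let $\XX$ be a quasi-Banach space with a Schauder basis $(\xx_n)_{n=1}^\infty$, and suppose that $\BX=\XX\oplus\YY$ is a $p$-Banach space. Let $\sigma$ be an ordered partition satisfying \ref{P4}. Let $(V_n,W_n)$, $n\in\NN$, be copies of $\ell_s^n$ supported on $\sigma_n$, with uniformly bounded constants, such that
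\begin{equation}\label{eq:tail}
\sum_{k>n}\big(\norm{P_FV_k}^p+\norm{W_kP_F}^p\big)\lesssim1,\qquad n\in\NN,\ \abs{F}\le M_n.
\end{equation}
Then there is a $\sigma$-perturbation $\BB$ of $\YB$ in $\BX$ with $\xx_n\in[\bb_j\colon j\in\sigma_n]$ for all $n$.
\end{proposition}

\begin{proof}
Extend $\yy_j^*$ and $W_n$ by zero on $\XX$, and $\xx_n^*$ by zero on $\YY$. Define uniformly bounded operators $U_n\colon\ell_s^n\to\BX$ and $R_n\colon\BX\to\ell_s^n$ by
\[
U_n(c)=V_{n-1}(c_1,\dots,c_{n-1})+c_n\xx_n,\qquad R_nf=(W_{n-1}f,\xx_n^*(f)).
\]
Terms containing $V_0$ or $W_0$ are omitted. Put $Q_n=P_{\sigma_n}-V_nW_n$. Since the supports are disjoint, for all $k$ and $n$ we have
\begin{gather*}
W_kV_n=R_kU_n=\delta_{k,n}\Id,\qquad Q_kQ_n=\delta_{k,n}Q_n,\\
Q_kV_n=Q_kU_n=0,\qquad W_kQ_n=R_kQ_n=0.
\end{gather*}
For $j\in\sigma_n$ set
\begin{align*}
\bb_j&=(Q_n+U_nW_n)\yy_j=\yy_j+(U_n-V_n)W_n\yy_j,\\
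\bb_j^*&=\yy_j^*(Q_n+V_nR_n)=\yy_j^*+\yy_j^*V_n(R_n-W_n).
\end{align*}
This system is biorthogonal, because
\[
(Q_k+V_kR_k)(Q_n+U_nW_n)=\delta_{k,n}(Q_n+V_nW_n)=\delta_{k,n}P_{\sigma_n}.
\]
Multiplying in the opposite order gives
\[
S_{\sigma_n}=Q_n+U_nR_n=P_{\sigma_n}-V_nW_n+V_{n-1}W_{n-1}+\xx_n^*\otimes\xx_n.
\]
In particular $S_{\sigma_n}\xx_n=\xx_n$. Summing, we obtain
\[
S_{H_n}=P_{H_n}-V_nW_n+\sum_{k=1}^n\xx_k^*\otimes\xx_k.
\]
This proves \ref{P3}. It also shows that $S_{H_n}\yy_j=\yy_j$ for $j\in H_{n-1}$. So the span of $\BB$ contains every $\xx_n$ and every $\yy_j$, and it is dense.

Condition \ref{P1} is vacuous. For \ref{P2}, note first that
\[
T_{\sigma_n}-\Id=(U_n-V_n)W_n,\qquad L_{\sigma_n}-\Id=V_n(R_n-W_n).
\]
If $F\cap H_n=\emptyset$ and $\abs{F}\le M_n$, then
\[
T_F-\Id=\sum_{k>n}(U_k-V_k)W_kP_F,\qquad L_F-\Id=\sum_{k>n}P_FV_k(R_k-W_k),
\]
and these operators are uniformly bounded by \eqref{eq:tail}.
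\end{proof}

We must now find flat copies. The three exponents that occur are those of Tzafriri's theorem \cite{Tzafriri}, which finds uniformly complemented copies of $\ell_1^r$, $\ell_2^r$ or $\ell_\infty^r$ in any Banach space with an unconditional basis. We borrow from that circle of ideas the use of blocks of equal size and of Rademacher functions.

\subsection{Bases with the upper regularity property}
Given a set $G$ with $\abs{G}=N$, we write $\norm{\cdot}_{L_t}$ for the $L_t$-norm relative to the uniform probability on $G$, and we put $\widehat f=(\yy_j^*(f))_{j\in G}$.

Suppose that $\Lambda$ has the URP. By \eqref{eq:L} and \ref{R2}, the $n$th largest entry of $|\widehat f|$ is at most a constant times $(N/n)^\alpha\norm{f}/\Lambda_N$. Hence, for each fixed $1\le q<1/\alpha$,
\begin{equation}\label{eq:Lq}
\Lambda_N\Vert\widehat f\Vert_{L_q}\lesssim\norm{f}.
\end{equation}

\begin{lemma}\label{lem:two}
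Suppose that $\Lambda$ has the URP and the LRP. There are $C,\gamma>0$ such that, for every $r$, every set $G$ whose cardinality $N$ is a positive multiple of $2^r$ supports a copy $(V,W)$ of $\ell_2^r$ with
\[
\norm{P_FV}+\norm{WP_F}\le C\left(\frac{\abs{F\cap G}}{N}\right)^\gamma,\qquad F\subseteq\NN\text{ finite}.
\]
In particular, $\YB$ has property $(F_2)$.
\end{lemma}

\begin{proof}
Take $\beta$ from \ref{R1}. Choose a finite $t>\max\{1,1/\beta\}$ whose conjugate exponent $q$ satisfies $q<1/\alpha$. Every scalar family $a$ on $G$ satisfies $a_n^*\le(N/n)^{1/t}\norm{a}_{L_t}$. So \eqref{eq:dyadic} and \ref{R1} give
\begin{equation}\label{eq:Lt}
\Big\Vert\sum_{j\in G}a_j\yy_j\Big\Vert\lesssim\Lambda_N\norm{a}_{L_t}.
\end{equation}
Let $\rho_1,\dots,\rho_r\colon G\to\{-1,1\}$ be independent and of mean zero, and put $\rho_c=\sum_ic_i\rho_i$. Define
\[
V(c)=\frac1{\Lambda_N}\sum_{j\in G}\rho_c(j)\yy_j,\qquad Wf=\Big(\frac{\Lambda_N}{N}\sum_{j\in G}\rho_i(j)\yy_j^*(f)\Big)_{i=1}^r.
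\]
Then $WV=\Id$. Put $\theta=\abs{F\cap G}/N$. The inequalities of H\"older and Khintchine yield
\[
\norm{\chi_F\rho_c}_{L_t}\le\theta^{1/(2t)}\norm{\rho_c}_{L_{2t}}\lesssim\theta^{1/(2t)}\norm{c}_2.
\]
By \eqref{eq:Lt}, $\norm{P_FV}\lesssim\theta^{1/(2t)}$. By \eqref{eq:Lq},
\[
\Big|\sum_{i=1}^rc_i(WP_Ff)_i\Big|\le\Lambda_N\norm{\chi_F\rho_c}_{L_t}\Vert\widehat f\Vert_{L_q}\lesssim\theta^{1/(2t)}\norm{c}_2\norm{f}.
\]
This proves the estimate with $\gamma=1/(2t)$. Taking $F=G$ bounds the constant of the copy. Taking singletons shows that the copy is as flat as we wish when $N$ is large.
\end{proof}

\begin{lemma}\label{lem:infty}
If $\Lambda$ has the URP and fails the LRP, then $\YB$ has property $(F_\infty)$.
\end{lemma}

\begin{proof}
Fix $r$ and $a$. By \ref{R3} there are arbitrarily large $N$ with $\Lambda_{rN}\le2\Lambda_N$. Take disjoint sets $G_1,\dots,G_r\subseteq(a,\infty)$ of cardinality $N$ and put
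\[
V(c)=\frac1{\Lambda_N}\sum_{i=1}^rc_i\sum_{j\in G_i}\yy_j,\qquad Wf=\Big(\frac{\Lambda_N}{N}\sum_{j\in G_i}\yy_j^*(f)\Big)_{i=1}^r.
\]
By \eqref{eq:U} and by \eqref{eq:Lq} with $q=1$, this is a copy of $\ell_\infty^r$ whose constant is bounded independently of $r$, $a$ and $N$. It is $\epsilon$-flat for $\epsilon=\max\{1/\Lambda_N,\Lambda_N/N\}$, which tends to zero.
\end{proof}

\subsection{Bases of Banach spaces}
For the rest of the section $\YY$ is a Banach space. The relevant quantity is now an asymptotic fundamental function of the dual basis. Put
\[
\mu(A)=\sup_{\norm{f}\le1}\sum_{j\in A}\abs{\yy_j^*(f)},\qquad
\Psi_N=\inf_{a\in\NN}\ \sup_{\substack{A\subseteq(a,\infty)\\ \abs{A}\le N}}\mu(A).
\]
The sequence $\Psi$ is nondecreasing, and there is $C$ such that
\begin{equation}\label{eq:Psi}
\frac{N}{\Lambda_N}\le\Psi_N,\qquad\Psi_{rN}\le\Psi_N+C\frac{rN}{\Lambda_N},\qquad r,N\in\NN.
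\end{equation}
For the first inequality, test $\mu(A)$ on $\Lambda_N^{-1}\sum_{j\in A}\yy_j$ with $\abs{A}=N$. For the second, separate the $N$ largest terms of $\sum_{j\in A}|\yy_j^*(f)|$ and bound each of the others by \eqref{eq:L}.

\begin{lemma}\label{lem:one}
If $\Psi$ is unbounded and $\Lambda$ fails the URP, then $\YB$ has property $(F_1)$.
\end{lemma}

\begin{proof}
If $\Psi$ had the LRP, \eqref{eq:Psi} would give $\Psi_N\approx N/\Lambda_N$. Then $\Lambda$ would have the URP by \ref{R1} and \ref{R2}. So $\Psi$ fails the LRP.

Fix $r$, $a$ and $\epsilon$. By \eqref{eq:L} and the unboundedness of $\Lambda$, there is $K=K(\epsilon)$ such that, whenever $\norm{f}\le3$, the numbers $|\yy_j^*(f)|$ that exceed $\epsilon$ add up to at most $K$. Use \ref{R3} to choose $N$ with
\[
\Psi_{rN}\le2\Psi_N,\qquad\Psi_N\ge4\max\{K,1/\epsilon\}.
\]
Increasing $a$, we may assume that $\mu(A)\le3\Psi_N$ for all $A\subseteq(a,\infty)$ with $\abs{A}\le rN$.

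We claim that for each $d\in\NN$ there are a finite combination $f$ of $(\yy_j)_{j>d}$ and a set $A$ such that
\[
\norm{f}\le3,\qquad\abs{A}\le N,\qquad\sum_{j\in A}\abs{\yy_j^*(f)}\ge\Psi_N/2.
\]
Indeed, choose recursively finite combinations $f_k$ of $\YB$ with $\norm{f_k}\le1$, and sets $E_k$ with $\abs{E_k}\le N$, so that $\sum_{j\in E_k}|\yy_j^*(f_k)|\ge\Psi_N/2$ and $E_k$ lies beyond $d$ and beyond the supports of $f_1,\dots,f_{k-1}$. The operator $P=P_{\{1,\dots,d\}}$ has finite rank, so there are $k<l$ with $\norm{P(f_l-f_k)}\le1$. Then $f=(\Id-P)(f_l-f_k)$ and $A=E_l$ satisfy the claim.

Delete from $f$ the coefficients of modulus greater than $\epsilon$. By quasi-greediness, the resulting vector has norm at most a constant $C$ that depends only on $\YB$. Doing this $r$ times, we obtain vectors $g_1,\dots,g_r$ with successive finite supports in $(a,\infty)$, and sets $A_i\subseteq\supp(g_i)$ with $\abs{A_i}\le N$, such that
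\[
\norm{g_i}\le C,\qquad\sup_j\abs{\yy_j^*(g_i)}\le\epsilon,\qquad\lambda_i:=\sum_{j\in A_i}\abs{\yy_j^*(g_i)}\ge\frac{\Psi_N}4.
\]
For $j\in A_i$ put $\varepsilon_j=|\yy_j^*(g_i)|/\yy_j^*(g_i)$, and define
\[
V(c)=\sum_{i=1}^rc_ig_i,\qquad Wf=\Big(\frac1{\lambda_i}\sum_{j\in A_i}\varepsilon_j\yy_j^*(f)\Big)_{i=1}^r.
\]
This is an $\epsilon$-flat copy of $\ell_1^r$. The triangle inequality gives $\norm{V}\le C$, and $\norm{W}\le4\mu(\bigcup_iA_i)/\Psi_N\le12$.
\end{proof}

There remains the case when $\Psi$ is bounded. It includes the unit vector system of $\ell_1$, which has none of the properties $(F_s)$. We therefore change the basis first. The vectors we use are modelled on Lindenstrauss' sequence \cite{Lindenstrauss}, whose greedy properties were studied in \cite{DM,AAW}.

\begin{lemma}\label{lem:chain}
Suppose that $\Psi$ is bounded, and let $(\omega_m)$ be positive, nondecreasing and unbounded. Then there are $\sigma$, with $M_n\le\omega_{M_{n+1}}$ for all $n$, and a $\sigma$-perturbation $\BB$ of $\YB$ in $\YY$ that has property $(F_1)$. If $\YB$ is subsymmetric, $\sigma$ can be taken to be an ordered partition.
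\end{lemma}

\begin{proof}
Here $p=1$, and $\Lambda_m\approx m$ by \eqref{eq:Psi}. First choose the cardinalities $N_n$ so that $N_{n+1}\ge M_n$ and $\omega_{M_{n+1}}\ge M_n$. Then \ref{P4} holds. Next fix $\Delta>\sup_N\Psi_N$, and place successive intervals $\sigma_n$ of these cardinalities so far out that
\begin{equation}\label{eq:far}
\mu(A)\le\Delta\quad\text{whenever }\abs{A}\le M_{4n}\text{ and }\min A\ge\min\sigma_n.
\end{equation}
If $\YB$ is subsymmetric, then $\mu(A)$ depends only on $\abs{A}$ up to a constant factor, so $\mu$ is bounded. In that case we enlarge $\Delta$ and leave no gaps.

Split $\NN$ into the \emph{chains} $J_i=\{i^2,\dots,i^2+2i\}$, $i\in\NN$. For $n\in J_i$ put
\[
u_n=\frac1{N_n}\sum_{j\in\sigma_n}\yy_j,\qquad u_n^*=\sum_{j\in\sigma_n}\yy_j^*,\qquad h_n^*=\sum_{l=i^2}^{n-1}u_l^*.
\]
Put $z_n=u_{n+1}$ if $n+1\in J_i$, and $z_n=0$ otherwise. The vectors $u_n$ are bounded, and $\norm{u_n^*},\norm{h_n^*}\le\Delta$ by \eqref{eq:far}. Define
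\begin{equation}\label{eq:chain}
\bb_j=\yy_j-z_n,\qquad\bb_j^*=\yy_j^*+\frac1{N_n}h_n^*,\qquad j\in\sigma_n,
\end{equation}
and use \ref{P1} for the other indices.

Let $j\in\sigma_n$ and $j'\in\sigma_l$. If $n=l+1$ and $l$, $n$ lie in the same chain, then $h_n^*(\bb_{j'})=1$ and $\yy_j^*(z_l)=1/N_n$. Otherwise both numbers vanish. It follows that the system is biorthogonal. Moreover,
\begin{align*}
S_{\sigma_n}&=P_{\sigma_n}+h_n^*\otimes u_n-(u_n^*+h_n^*)\otimes z_n\\
&=P_{\sigma_n}+h_n^*\otimes u_n-h_{n+1}^*\otimes u_{n+1},
\end{align*}
where we used that $h_{n+1}^*=0$ when $n+1$ is a square. Summing gives
\begin{equation}\label{eq:tele}
S_{H_n}=P_{H_n}-h_{n+1}^*\otimes u_{n+1}.
\end{equation}
This proves \ref{P3}. It also shows that $S_{H_n}=P_{H_n}$ for infinitely many $n$, so $\BB$ has dense span.

We check \ref{P2}. We have $T_{\sigma_n}-\Id=-u_n^*\otimes z_n$ and $L_{\sigma_n}-\Id=h_n^*\otimes u_n$. Let $F\cap H_n=\emptyset$ and $\abs{F}\le M_n$. By \ref{P1} we may assume that $F\subseteq\bigcup_{k>n}\sigma_k$. Then
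\[
\norm{T_F-\Id}\lesssim\mu(F)\le\Delta,\qquad\norm{L_F-\Id}\lesssim\Delta\abs{F}/N_{n+1}\le\Delta.
\]
Thus $\BB$ is a $\sigma$-perturbation of $\YB$.

To find flat copies relative to $\BB$, put $G_i=\bigcup_{n\in J_i}\sigma_n$ and
\[
v_i=\sum_{n\in J_i}\frac1{N_n}\sum_{j\in\sigma_n}\bb_j,\qquad w_i^*=\frac1{2i+1}\sum_{j\in G_i}\bb_j^*.
\]
Clearly $w_i^*(v_{i'})=\delta_{i,i'}$. By \eqref{eq:chain},
\[
v_i=\sum_{n\in J_i}(u_n-z_n)=u_{i^2},\qquad w_i^*=\frac1{2i+1}\sum_{n\in J_i}\sum_{l=i^2}^nu_l^*.
\]
So the vectors $v_i$ are bounded, and $\abs{w_i^*(f)}\le\sum_{j\in G_i}|\yy_j^*(f)|$. Given $r$ and $k\ge r$, define
\[
V(c)=\sum_{i=k}^{k+r-1}c_{i-k+1}v_i,\qquad Wf=(w_i^*(f))_{i=k}^{k+r-1}.
\]
This is a copy of $\ell_1^r$ relative to $\BB$, supported on $\sigma_{k^2}\cup\dots\cup\sigma_{4k^2}$. We have $\norm{V}\le\sup_j\norm{\yy_j}$, and $\norm{W}\le\Delta$ by \eqref{eq:far}. Finally, $\Vert\bb_j^*V\Vert\le1/N_{k^2}$ and $\norm{W\bb_j}\le1/(2k+1)$ for all $j$. Letting $k$ grow proves $(F_1)$.
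\end{proof}

\section{Direct sums with almost greedy bases}\label{sec:main}\noindent
We can now prove the main result. Recall that the fundamental function is unbounded whenever $\YY\not\simeq c_0$.

\begin{theorem}\label{thm:main}
Let $\XX$ be a quasi-Banach space with a Schauder basis $\XB$. Let $\YY$ be a quasi-Banach space with an almost greedy basis $\YB$ whose fundamental function $\Lambda$ is unbounded. Suppose that $\YY$ is locally convex or that $\Lambda$ has the URP. Let $(\omega_m)_{m=1}^\infty$ be positive, nondecreasing and unbounded. Then $\XX\oplus\YY$ has an almost greedy basis $\BB$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{m1} $\Lambda[\BB]\approx\Lambda$.
\item\label{m2} If $\YB$ is a Schauder basis, so is $\BB$.
\item\label{m3} If $\YB$ is subsymmetric, then $\BB$ is asymptotically suppression unconditional.
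\item\label{m4} $\leb_m[\BB]+\omega_m\approx\leb_m[\YB]+\omega_m$ for $m\in\NN$.
\end{enumerate}
If $\Lambda$ has both the URP and the LRP, then \ref{m4} can be replaced with
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii,resume]
\item\label{m5} $\kl_{2^{n+1}}[\BB]\gtrsim\kl_n[\XB]$ for $n\in\NN$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\Lambda$ has the URP, then $\YB$ has property $(F_2)$ or $(F_\infty)$ by Lemmas~\ref{lem:two} and~\ref{lem:infty}. Otherwise we may assume that $\YY$ is a Banach space. If $\Psi$ is unbounded, then $\YB$ has $(F_1)$ by Lemma~\ref{lem:one}. If $\Psi$ is bounded, we replace $\YB$ with the basis given by Lemma~\ref{lem:chain}. By Theorem~\ref{thm:pert}, this replacement keeps the orders of $\Lambda_m$ and of $\kk_m+\omega_m$, and it takes Schauder bases to Schauder bases. It takes a subsymmetric basis to an asymptotically suppression unconditional one, which is all we shall use for \ref{m3}. So in every case we may assume that $\YB$ has property $(F_s)$ for some $s$, with constant $C$.

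Renorm $\XX\oplus\YY$ as a $p$-Banach space, and put $M_0=\Lambda_0=0$. Suppose that $M_{n-1}$ has been chosen. Take a $(1+M_{n-1})^{-1/p}$-flat copy $(V_n,W_n)$ of $\ell_s^n$, with constant at most $C$, supported beyond $M_{n-1}$. Then take $M_n$ so large that $\sigma_n=\{M_{n-1}+1,\dots,M_n\}$ supports this copy and
\[
\Lambda_{M_n}\ge2\Lambda_{M_{n-1}},\qquad\omega_{M_n}\ge M_{n-1}^{1/p}.
\]
The first inequality gives \ref{P4}. For $k>n$, flatness and the $p$-triangle inequality give
\[
\norm{P_FV_k}^p+\norm{W_kP_F}^p\lesssim\frac{\abs{F\cap\sigma_k}}{M_n}.
\]
Summing over $k$ yields \eqref{eq:tail}. Proposition~\ref{prop:constr} and Theorem~\ref{thm:pert} now provide an almost greedy basis of $\XX\oplus\YY$. It satisfies \ref{m1}--\ref{m4}, since $\leb_m\approx\kk_m$ for almost greedy bases.

Finally, suppose that $\Lambda$ has the URP and the LRP. Take instead the ordered partition with $N_n=2^n$ and the copies of $\ell_2^n$ given by Lemma~\ref{lem:two}. Condition \ref{P4} follows from \ref{R1}. The sum in \eqref{eq:tail} is at most a constant times $\sum_{k>n}2^{(n+1-k)\gamma p}$. So Proposition~\ref{prop:constr} and Theorem~\ref{thm:pert} apply again and give \ref{m1}--\ref{m3}. Since $\xx_k\in[\bb_j\colon j\in\sigma_k]$ for all $k$ and $M_n<2^{n+1}$, we obtain \ref{m5}.
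\end{proof}

Property \ref{m4} has two consequences. If $\YB$ is conditional, the choice $\omega_m=\kk_m[\YB]^{1/2}$ gives $\leb_m[\BB]\approx\leb_m[\YB]$. If $\YB$ is greedy, then $\leb_m[\BB]\lesssim\omega_m$ for any prescribed $\omega$ as above. One cannot ask for bounded Lebesgue parameters, since $\ell_1\oplus\ell_2$ has no greedy basis. Property \ref{m5} extends the lower estimate of \cite[Theorem 4.1(iv)]{Besov} to bases with no symmetry.

Within Banach spaces the hypothesis on $\YY$ is optimal.

\begin{corollary}\label{cor:char}
Let $\YY$ be a Banach space with an almost greedy basis. The following are equivalent.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\XX\oplus\YY$ has an almost greedy basis for every quasi-Banach space $\XX$ with a Schauder basis.
\item $\YY$ is not isomorphic to $c_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} shows that (b) implies (a). Conversely, $\ell_p\oplus c_0$ has no almost greedy basis for $0<p<1$ \cite[\S5.1(d)]{Besov}.
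\end{proof}

For instance, $\YY$ can be $\ell_1$, any Banach space other than $c_0$ with a subsymmetric basis, or Tsirelson's space, which has no subsymmetric basic sequence at all. We next give a version for complemented subspaces, which is the form taken by the theorem of \cite{DKK}.

\begin{corollary}\label{cor:compl}
Let $\BX$ be a quasi-Banach space with a Schauder basis. Let $\YY$ be a complemented subspace with a basis $\YB$ as in Theorem~\ref{thm:main}. If $\YY\simeq\YY\oplus\YY$, or if $\YB$ is greedy, then $\BX$ has an almost greedy basis with fundamental function equivalent to $\Lambda[\YB]$. It is a Schauder basis if $\YB$ is.
\end{corollary}

\begin{proof}
In the first case $\BX\simeq\BX\oplus\YY$, and Theorem~\ref{thm:main} applies.

Suppose that $\YB$ is greedy, hence unconditional. If it is not weakly null, a subsequence dominates the unit vector system of $\ell_1$. Then the URP fails, so $\YY$ is locally convex and $\Lambda_m\approx m$. The subsequence spans a complemented copy of $\ell_1$, and we are in the first case.

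Now let $\YB$ be weakly null. We use a gliding hump argument and the principle of small perturbations \cite[Lemma 5.4]{Besov}. After applying an automorphism to the Schauder basis of $\BX$, we obtain a blocking $(\BX_n)$ of it, with $\dim\BX_n\ge2$, and a subsequence with $\yy_{j_n}\in\BX_n$. The space $\YY_0=[\yy_{j_n}\colon n\in\NN]$ is complemented, so $\BX\simeq(\BX/\YY_0)\oplus\YY_0$. By Theorem~\ref{thm:main}, it suffices to show that $\BX/\YY_0$ has a Schauder basis.

The projections of the blocking leave $\YY_0$ invariant. They therefore induce a finite-dimensional decomposition of $\BX/\YY_0$ whose summands are uniformly isomorphic to $\BX_n/[\yy_{j_n}]$. Fix $n$. Put $v=\yy_{j_n}$ and $v^*=\yy_{j_n}^*$, and let $w$ be the first basis vector of $\BX_n$, with coordinate functional $w^*$. One of the functionals $v^*$, $w^*$ and $v^*+w^*$ has modulus at least $1/2$ at both $v$ and $w$. Its kernel in $\BX_n$ is uniformly isomorphic to both $\BX_n/[v]$ and $\BX_n/[w]$. The spaces $\BX_n/[w]$ have bases with uniformly bounded basis constants. Transferring these bases to the summands and concatenating them completes the proof.
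\end{proof}

We can now complete the classification begun in \cite{Besov}.

\begin{corollary}\label{cor:class}
Let $0<p,q\le\infty$ with $p\ne q$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item Each of $D_{p,q}$ and $Z_{p,q}$ has an almost greedy basis if and only if at least one of $p$, $q$ lies in $[1,\infty)$.
\item $B_{p,q}$ has an almost greedy basis if and only if $q\in[1,\infty)$.
\end{enumerate}
When such a basis exists, it can be chosen to be a Schauder basis with $\leb_m\lesssim\omega_m$, for any given positive nondecreasing unbounded sequence $(\omega_m)$.
\end{corollary}

\begin{proof}
In the listed cases the space contains a complemented copy of $\ell_s$ for some $1\le s<\infty$. So it is isomorphic to its direct sum with $\ell_s$, and Theorem~\ref{thm:main} applies. Nonexistence in the remaining cases is known; see \cite[\S5.1(d),(e) and \S5.2(c),(d)]{Besov} and \cite{Hardy}.
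\end{proof}

\section{Lebesgue parameters at the endpoint}\label{sec:leb}\noindent
We now ask which orders of growth the Lebesgue parameters can have in the spaces \eqref{eq:four}. Theorem~\ref{thm:main} transfers to them the unbounded orders available in $\ell_1$.

\begin{proposition}\label{prop:growth}
Let $\BX$ be a quasi-Banach space with a Schauder basis and a complemented copy of $\ell_1$. Let $\varphi\colon[0,\infty)\to[1,\infty)$ be concave, increasing and unbounded. Then $\BX$ has an almost greedy Schauder basis with $\Lambda_m\approx m$ and $\leb_m\approx\varphi(\log m)$.
\end{proposition}

\begin{proof}
We have $\BX\simeq\BX\oplus\ell_1$. By Theorem~\ref{thm:main} with $\omega_m=\varphi(\log m)^{1/2}$, it suffices to treat $\BX=\ell_1$. Bases of $\ell_1$ with prescribed growth were constructed in \cite{AAW}; we include a short variant for completeness.

By \cite[Lemma 3.3]{Besov}, there is an ordered partition with $M_n\lesssim N_{n+1}$ such that $n\approx\varphi(\log m)$ for $M_{n-1}<m\le M_n$. Apply \eqref{eq:chain} to the unit vector system with a single infinite chain, so that $z_n=u_{n+1}$ and $h_n^*=\sum_{j\le M_{n-1}}\ee_j^*$. The vectors $\bb_j$ lie in the hyperplane of sequences with sum zero, which is isomorphic to $\ell_1$. By \eqref{eq:tele}, $S_{H_n}f\to f$ on that hyperplane. For $j\in\sigma_n$ we have
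\[
\abs{\bb_j^*(f)}\le\abs{\ee_j^*(f)}+\frac{\norm{f}}{N_n}\le\abs{\ee_j^*(f)}+C\frac{\norm{f}}{j}.
\]
This gives \eqref{eq:L} with $\Lambda_m=m$, while \eqref{eq:U} is the triangle inequality. It also gives $\norm{S_A}\lesssim1$ whenever $A\subseteq\sigma_n$ or $\abs{A}<\min A$. So $\BB$ is a squeeze-symmetric, asymptotically suppression unconditional Schauder basis of the hyperplane. Such bases are quasi-greedy \cite[Proposition 2.9]{Besov}.

Let $M_{n-1}<m\le M_n$. Splitting a set into its intersections with $\sigma_1,\dots,\sigma_n$ and with $\NN\setminus H_n$ shows that $\kk_m\lesssim n$. On the other hand, $u_1-u_n=\sum_{l<n}(u_l-u_{l+1})$ has norm at most $2$. Its projection on the union of the sets $\sigma_l$ with $l<n$ odd has norm at least $n-1$. Hence $\kk_m\approx n\approx\varphi(\log m)$.
\end{proof}

The largest order given by Proposition~\ref{prop:growth} is $\log m$, whereas the general upper bound in a $p$-Banach space is $(\log m)^{1/p}$ \cite{AAW}. In two of the four spaces, $\log m$ is the true limit.

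\begin{theorem}\label{thm:log}
Let $0<p<1$. Every almost greedy basis $\BB$ of $D_{p,1}=\ell_p\oplus\ell_1$ or of $Z_{1,p}=\ell_p(\ell_1)$ satisfies
\[
\leb_m[\BB]\lesssim1+\log m,\qquad m\in\NN.
\]
This order is attained in both spaces.
\end{theorem}

\begin{proof}
The last assertion follows from Proposition~\ref{prop:growth}. Both spaces have the form $\BX=(\bigoplus_{t=1}^\infty\XX_t)_{\ell_p}$, where each $\XX_t$ is a Banach space, possibly one-dimensional. By \cite[Theorem 5.7 and \S5.1(f)]{Besov}, every almost greedy basis of either space has $\Lambda_m\approx m$.

Put $\norm{h}_1=\sum_t\norm{h(t)}$ for $h\in\BX$, and $\lambda(n)=1+\log n$. Let $\abs{E}\le n$. Applying \eqref{eq:L} to each component of $h$ and adding, we get
\begin{equation}\label{eq:env}
\sum_{j\in E}\abs{\bb_j^*(h)}\lesssim\lambda(n)\norm{h}_1.
\end{equation}
By \eqref{eq:dyadic},
\begin{equation}\label{eq:crude}
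\Big\Vert\sum_{j\in E}a_j\bb_j\Big\Vert\lesssim\lambda(n)^{1/p}\sup_iia_i^*\le\lambda(n)^{1/p}\sum_{j\in E}\abs{a_j}.
\end{equation}
Together with \eqref{eq:L}, this gives $\kk_n\lesssim\lambda(n)^{1/p}$.

Fix $f$ with $\norm{f}=1$ and $A$ with $\abs{A}=m$. Put $g=S_Af$ and $K=\lambda(m)$. We must show that $\norm{g}\lesssim K$. Let
\[
N=\big\lceil C_0K^{(1+p)/(1-p)}\big\rceil,
\]
where $C_0$ is a large constant depending only on $p$ and $\BB$.

\medskip\noindent\textbf{Step 1: reduction to $N$ components.}
Let $I$ be a set of $N$ indices $t$ at which $\norm{g(t)}$ is largest. Let $g_0$ be the restriction of $g$ to $I$, and put $h=g-g_0$. Each component of $h$ has norm at most $N^{-1/p}\norm{g}$, so
\[
\norm{h}_1\le N^{1-1/p}\norm{g}.
\]
Let $B$ be a greedy set of $g_0$ with $\abs{B}=m$. We have $\abs{A\setminus B}=\abs{B\setminus A}$, and $\bb_j^*(g_0)=-\bb_j^*(h)$ for $j\notin A$. Hence
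\[
\sum_{j\in A\setminus B}\abs{\bb_j^*(g)}\le\sum_{j\in B\setminus A}\abs{\bb_j^*(g_0)}+\sum_{j\in A\setminus B}\abs{\bb_j^*(h)}=\sum_{j\in A\triangle B}\abs{\bb_j^*(h)}.
\]
Since $g-S_Bg_0=S_{A\setminus B}\,g+S_Bh$, estimates \eqref{eq:crude} and \eqref{eq:env} give
\[
\norm{g-S_Bg_0}\lesssim K^{1+1/p}\norm{h}_1\le C_0^{1-1/p}\norm{g}.
\]
Fix $C_0$ so large that $\norm{g-S_Bg_0}^p\le\norm{g}^p/2$. By quasi-greediness,
\begin{equation}\label{eq:step1}
\norm{g}\le2^{1/p}\norm{S_Bg_0}\lesssim\norm{g_0}.
\end{equation}

\medskip\noindent\textbf{Step 2: rounding the coefficients.}
For $t\in I$ choose $\phi_t$ in the unit ball of $\XX_t^*$ with $\phi_t(g(t))=\norm{g(t)}$. The map
\[
T(x)=\big(\operatorname{Re}\phi_t(x(t))\big)_{t\in I}
\]
is a real-linear contraction from $\BX$ into the real space $\ell_p^N$, and $\norm{Tg}=\norm{g_0}$.

Let $A_1$ consist of $\min\{N,m\}$ indices of $A$ at which $|\bb_j^*(f)|$ is largest, and put $A_2=A\setminus A_1$. Then
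\[
\norm{TS_{A_1}f}\le\kk_N\lesssim\lambda(N)^{1/p}\lesssim K.
\]
If $A_2\ne\emptyset$, write $\bb_j^*(f)=a_j\varepsilon_j$ for $j\in A_2$, with $a_j\ge0$ and $\abs{\varepsilon_j}=1$. By \eqref{eq:L}, there is a constant $C$ such that $a_j\le C/N$ and $\sum_{j\in A_2}a_j\le CK$. Consider the set of all $c\in[0,C/N]^{A_2}$ such that
\[
\sum_{j\in A_2}c_j=\sum_{j\in A_2}a_j,\qquad\sum_{j\in A_2}c_jT(\varepsilon_j\bb_j)=TS_{A_2}f.
\]
It is a nonempty compact convex set, cut out of a cube by $N+1$ real linear equations. Let $c$ be one of its extreme points. Then at most $N+1$ coordinates of $c$ lie strictly between $0$ and $C/N$. By the first equation, at most $KN$ coordinates equal $C/N$. So \eqref{eq:U} yields
\[
\norm{TS_{A_2}f}\le\Big\Vert\sum_{j\in A_2}c_j\varepsilon_j\bb_j\Big\Vert\lesssim\frac{KN+N+1}{N}\lesssim K.
\]
Therefore $\norm{g_0}=\norm{Tg}\lesssim K$, and \eqref{eq:step1} completes the proof.
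\end{proof}

\begin{remark}
The difference basis of $\ell_p$ satisfies $\kl_n\gtrsim n^{1/p}$ \cite[Proposition 3.2]{Besov}. So Theorem~\ref{thm:log} shows that Theorem~\ref{thm:main}\ref{m5} fails for $\YY=\ell_1$. Thus the existence part of \cite[Theorem 4.1]{Besov} extends to $\Sym=\ell_1$, but its lower estimate for the unconditionality parameters does not.
\end{remark}

\begin{remark}
Three questions remain open.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item We have not determined the largest growth of the Lebesgue parameters of almost greedy bases of $Z_{p,1}$ and $B_{p,1}$ for $0<p<1$. It lies between $\log m$ and $(\log m)^{1/p}$.
\item We have not characterized the nonlocally convex spaces $\YY$ for which the conclusion of Theorem~\ref{thm:main} holds. By Corollary~\ref{cor:class}, it fails for $\YY=\ell_q$ with $0<q<1$.
\item We do not know whether Corollary~\ref{cor:compl} holds when $\YB$ is conditional and $\YY$ is not isomorphic to its square.
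\end{enumerate}
\end{remark}

\end{document}
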